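\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\begin{document}
\title[Twisted canonical Hecke $L$-functions in all weights]{The critical order of twisted canonical Hecke $L$-functions, uniformly in the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be the twist, by a fundamental discriminant $d$ prime to $D$, of the $(2k-1)$th power of a canonical Hecke character of $\Q(\sqrt{-D})$, where $2k-1$ is prime to the class number. We study the assertion that $L(k,\chi)\ne0$ for \emph{every} $k$ for which the root number is $1$. For almost all $D$ we prove it for all $|d|\le D^{1/2-\varepsilon}$. For any given $|d|\le X^{3/4-\varepsilon}$ we prove it for almost all $D\le X$. Using the recent zero-free half-plane for Dirichlet $L$-functions, we prove it for every $D$ when $|d|\le c(\varepsilon)D^{1/4-\varepsilon}$. The same ranges hold for $L'(1,\chi)$ when $k=1$, the root number is $-1$ and $Dd$ is odd. When $D\equiv7\pmod 8$ we also prove the assertion for families of $d$ with no restriction on size.
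\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\mathbb C$ be the quadratic field of discriminant $-D<-4$, where $D$ is odd or a multiple of $8$. Write $\mathcal O$ for its ring of integers, $\cC$ for its class group, and
\[
h=|\cC|,\qquad h'=h'(D)=|\cC^2|=2^{1-\nu(D)}h,
\]
where $\nu(n)$ counts the primes dividing $n$. A Hecke character $\chi_{can}$ of conductor $(2\sqrt{-D},D)$ is \emph{canonical} if $\chi_{can}((\alpha))=\pm\alpha$ and $\chi_{can}((n))=(\frac{-D}{n})n$ for all $\alpha\in\mathcal O$ and all positive integers $n$ prime to the conductor. Given a fundamental discriminant $d$ prime to $D$ and an integer $k\ge1$ with $(2k-1,h)=1$, put
\[
\chi(\fa)=\chi_{can}(\fa)^{2k-1}\Big(\frac{d}{\mathrm N\fa}\Big).
\]
The function $L(s,\chi)$ has centre $s=k$ and root number $W(\chi)=\pm1$. One asks whether its order at the centre is the smallest that $W(\chi)$ permits. Earlier results include the following.
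\begin{enumerate}
\item For $k=1$ the answer is yes when $W(\chi)=1$ and $|d|\ll D^{1/39-\varepsilon}$ (Rohrlich \cite{Ro2}), and when $W(\chi)=-1$ and $|d|\ll D^{1/35-\varepsilon}$ (Miller--Yang \cite{MY}).
\item For $W(\chi)=1$, $D\equiv7\pmod8$ and odd $d$, T.~Yang \cite{Ya2} obtained the range $\sqrt D\gg d^2(\log|d|+M(k))$, with $M(k)$ depending on $k$.
\item Liu and Xu \cite{LX} obtained $|d|\ll_{k,\varepsilon}D^{1/12-\varepsilon}$ for $W(\chi)=1$ and all $D$. They also treated $W(\chi)=-1$.
\item For $W(\chi)=1$ and odd $Dd$, the first moment formula of L.~Yang \cite{YL} gives the range $k^{15}|d|^{11}\ll D^{1-\varepsilon}$.
\item For $k=1$ and prime $D\equiv7\pmod8$, Coates--Li \cite{CL} and Kezuka--Li \cite{KeL} treated products $d$ of inert primes $\equiv1\pmod4$.
\end{enumerate}

In these results $k$ is fixed or is bounded in terms of $D$. We treat all $k$ together. Let $E^+(d)$ be the set of $D$ for which some $\chi$ as above, \emph{of any weight}, has $W(\chi)=1$ and $L(k,\chi)=0$. Let $E^-(d)$ be the set of $D$ with $Dd$ odd for which some $\chi$ with $k=1$ has $W(\chi)=-1$ and $L'(1,\chi)=0$. Put $E(d)=E^+(d)\cup E^-(d)$. Below, $\varepsilon>0$ is small and implied constants depend at most on $\varepsilon$.

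\begin{theorem}
For every $d$ and every prime $\ell\nmid6d$,
\[
\sum_{D\in E^+(d),\ (\frac{-D}{\ell})=1}h'(D)\ll 2^{\nu(d)}\ell^3d^2 .
\]
\end{theorem}

\begin{theorem}
For every $d$ and every prime $\ell\nmid6d$,
\[
\sum_{D\in E^-(d),\ (\frac{-D}{\ell})=1}h'(D)\ll 2^{\nu(d)}\ell^2d^2 .
\]
\end{theorem}

When $2$ splits, split prime factors of $d$ may be arbitrarily large.

\begin{theorem}
Let $D\equiv7\pmod8$, and let $r\ge1$ be squarefree and prime to $2D$. There is a set $\mathcal B\subset\cC$ with $|\mathcal B|\le3\cdot2^{\nu(D)}r^6$, equal to $\{1\}$ if $r=1$, having the following property. Let the odd part of $|d|$ be $rp_1\cdots p_u$, where $1\le u\le2^s$ and each $p_i=\p_i\bar\p_i$ splits in $K$. If some class $B$ is a power of each of $[\p_1]^2,\dots,[\p_u]^2$ and $B^{2^s}\notin\mathcal B$, then $D\notin E^+(d)$.
\end{theorem}

To apply Theorems 1 and 2 to every field we need a small split prime. It is supplied by the theorem of the preprint \cite{OA}:
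\begin{equation}
\text{no Dirichlet $L$-function vanishes in }\Re s>7/8.\tag{Z}
\end{equation}
Only Corollaries 1 and 3(b) use (Z).

\begin{corollary}
If $|d|\le c(\varepsilon)D^{1/4-\varepsilon}$, then $D\notin E(d)$. Moreover $|E(d)|\ll|d|^{4/3+\varepsilon}$ for every $d$. The constants are effective.
\end{corollary}

\begin{corollary}
\emph{(a)} For all but $O(X^{1-\varepsilon/11})$ values of $D\le X$, we have $D\notin E(d)$ for every $|d|\le X^{1/2-\varepsilon}$.

\emph{(b)} If $|d|\le X^{3/4-\varepsilon}$, then $E(d)$ has $O(X^{1-\varepsilon/11})$ elements $D\le X$.
\end{corollary}

\begin{corollary}
Let $D\equiv7\pmod8$.

\emph{(a)} We have $D\notin E^+(d)$ if $D$ is prime and $|d|<D/4$ is a split prime. The same holds if $h$ is an odd prime and $|d|>1$ is any product of odd primes that split into non-principal ideals.

\emph{(b)} Let $A\ge2$, and let $D$ be large in terms of $A$. Among the $d$ of either given sign with $(d,D)=1$ and $|d|\le D^A$, a proportion $\gg1/A$ have $D\notin E^+(d)$.
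\end{corollary}

For $k=1$ let $A_d$ be the elliptic curve of Gross \cite{Gr} over $\Q(j(\mathcal O))$ whose $L$-function is $\prod_\varphi L(s,\chi\varphi)$, the product being over the characters of $\cC$. The work of Gross--Zagier \cite{GZ} and Kolyvagin--Logachev \cite{KL} gives the following.

\begin{corollary}
If $W(\chi)=1$ and $D\notin E^+(d)$, then $A_d$ has rank $0$. If $W(\chi)=-1$, $Dd$ is odd and $D\notin E^-(d)$, then $A_d$ has rank $h$. In both cases its Shafarevich--Tate group is finite.
\end{corollary}

One would like to have $D\notin E(d)$ for all $|d|\le D^A$ and all large $D$. We do not prove this: beyond the exponent $1/4$ we must omit some $D$ or some $d$. We also prove nothing about root number $-1$ when $k\ge2$.

The proofs start from the expression of central values by theta series at CM points, due to Rodriguez Villegas, Zagier and T.~Yang \cite{RZ,Ya1,RY}. The closest earlier work is \cite{Ya2}. We reduce the theta series modulo a split prime, where they depend periodically on $k$, and count their zeros. Congruences for such CM values were used in \cite{So,Fi}, and periodicity was applied to the non-vanishing of Taylor coefficients in \cite{OR}. Comparing quadratic twists modulo $2$, as in Theorem 3, is also an established idea; see \cite{KrL,CL}.

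\section{Characters with root number $1$}

Here we deduce Theorem 1 from a proposition whose proof occupies \S2.

Write $e(z)=e^{2\pi iz}=q$ and $Y=1/(4\pi\Im z)$. A \emph{datum} is a pair $f=(N,\phi)$, where $N$ is a positive integer and $\phi\neq0$ is an even or odd Schwartz function on the finite adeles, regarded as a function on $\Q$. For $m\ge0$ put
\begin{gather*}
H_m(x;z)=e(Nx^2z/2)\sum_{0\le i\le m/2}\frac{m!}{2^ii!(m-2i)!}\Big(\frac{-Y}{N}\Big)^ix^{m-2i},\\
\theta_{f,m}(z)=\sum_{x\in\Q}\phi(x)H_m(x;z).
\end{gather*}
Thus $H_m$ is a Hermite function, and $\theta_{f,m}$ is an almost holomorphic modular form of weight $m+\frac12$, that is, a modular polynomial in $Y$ with holomorphic coefficients. For such a form $G$, let $G^\circ$ be the $q$-expansion of its constant term in $Y$. A \emph{CM point} of $K$ is a $\tau$ in the upper half-plane for which $\Z\tau+\Z$ is a fractional ideal of $\mathcal O$.

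\begin{proposition}
There is a set $\cF$ of data, depending only on $d$, with $|\cF|\ll2^{\nu(d)}d^2$ and with the following properties.
\begin{enumerate}
\item[(a)] If $(N,\phi)\in\cF$, then $N\mid2d$, and $\phi$ is supported on $M^{-1}\Z$ and has period $M$ for some power $M$ of $2|d|$.
\item[(b)] For each $m$, the group $\SL(\Z)$, acting in weight $m+\frac12$, permutes the $\theta_{f,m}$ with $f\in\cF_m$ up to nonzero constants. Here $\cF_m$ consists of the members of $\cF$ of parity $(-1)^m$.
\item[(c)] If $W(\chi)=1$, $L(k,\chi)=0$ and $m=k-1$, then $\prod_{f\in\cF_m}\theta_{f,m}$ vanishes at $h'$ inequivalent CM points of $K$.
\end{enumerate}
\end{proposition}

For any prime $\ell$, fix an isomorphism $\mathbb C\cong\overline{\Q}_\ell$. Let $\cR\subset\mathbb C$ be the resulting valuation ring and $\fL$ its maximal ideal. Congruences between complex numbers or between $q$-expansions are taken modulo $\fL$. If $\ell$ splits in $K$, put $\mathfrak l=\fL\cap\mathcal O$. We need two classical facts.

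\begin{enumerate}
\item[(D)] (Deuring) If $\ell$ splits in $K$, an elliptic curve with endomorphism ring $\mathcal O$ has ordinary reduction and is the canonical lift of its reduction. So inequivalent CM points of fields in which $\ell$ splits have incongruent $j$-invariants.
\item[(K)] (Katz) Let $G$ be an almost holomorphic form of integral weight $w$ on $\Gamma(M)\cap\Gamma_1(\ell^c)$, where $\ell\nmid M$ and poles at the cusps are allowed. Let $\ell$ split in $K$, and let $\tau$ be a CM point for which $\ell^{-c}$ generates the $\mathfrak l^c$-torsion of $\mathbb C/(\Z\tau+\Z)$. If $G^\circ$ has coefficients in $\cR$ (respectively $\fL$), then $G(\tau)/\eta(\tau)^{2w}$ lies in $\cR$ (respectively $\fL$).
\end{enumerate}
Here $\eta$ is Dedekind's function. Statement (K) is the $q$-expansion principle for $\ell$-adic modular forms, combined with the fact that $E_2$ is such a form and takes the same values as $E_2^*=E_2-12Y$ at ordinary CM curves \cite[Chapters V and VIII]{Ka}.

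Now let $\ell\nmid6d$. Scale each $\phi$ in $\cF$ so that its values lie in $\cR$ and one of them is a unit. Put
\[
\Pi_m=\prod_{f\in\cF_m}\theta_{f,m}^{24},\qquad w_m=12(2m+1)|\cF_m|.
\]
By (b), $\prod_f(\theta_{f,m}/\eta^{2m+1})$ transforms by a character of $\SL(\Z)$, whose order divides $12$. So $\Pi_m$ is almost holomorphic of level $1$ and weight $w_m$. For $m\ge1$ define $m'$ by $1\le m'\le\ell-1$ and $m'\equiv m\pmod{\ell-1}$. For $m=0$ put $m'=0$.

\begin{lemma}
There are polynomials $Q_0,\dots,Q_{\ell-1}$ over $\cR$, nonzero modulo $\fL$ and of degree at most $2\ell^2|\cF|$, with the following property. If $\tau$ is a CM point of a field in which $\ell$ splits and $\Pi_m(\tau)/\eta(\tau)^{2w_m}\in\fL$, then $Q_{m'}(j(\tau))\equiv0$.
\end{lemma}

\begin{proof}
Let $f=(N,\phi)\in\cF_m$. We have
\[
\theta_{f,m}^\circ=\sum_x\phi(x)x^mq^{Nx^2/2}.
\]
By (a), every $x$ occurring here is $\ell$-integral, and there is an $x$ for which both $x$ and $\phi(x)$ are units. The corresponding coefficient $2\phi(x)x^m$ is a unit. Since $\ell-1$ is even, $\cF_m=\cF_{m'}$. Hence
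\begin{equation}\label{per}
\Pi_m^\circ\equiv\Pi_{m'}^\circ\not\equiv0 .
\end{equation}

Write $w=w_{m'}$ and $\Pi_{m'}=\sum_{i\le w/2}F_i\,(E_2^*)^i$, with $F_i$ holomorphic of level $1$ and weight $w-2i$. The coefficient of every power of $Y$ in $\Pi_{m'}$ lies in $\cR[[q]]$, and $12$ is a unit. So $F_i\in\cR[[q]]$, by descending induction on $i$. Put
\[
F=\sum_{i\le w/2}F_i\,E_{\ell+1}^i\,E_{\ell-1}^{w/2-i}.
\]
This is a holomorphic form of weight $w(\ell+1)/2$. As $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2$, we have $F\equiv\Pi_{m'}^\circ$. Define $Q_{m'}$ by $F=\Delta^{w(\ell+1)/24}Q_{m'}(j)$. Its coefficients lie in $\cR$, it is nonzero modulo $\fL$ by \eqref{per}, and its degree is at most $w(\ell+1)/24\le2\ell^2|\cF|$.

The weights of $\Pi_m$ and $F$ agree modulo $\ell-1$. So for suitable $a,b\ge0$ the difference $G=E_{\ell-1}^a\Pi_m-E_{\ell-1}^bF$ is an almost holomorphic form, and $G^\circ\equiv0$. The Hasse invariant $E_{\ell-1}(\tau)/\eta(\tau)^{2\ell-2}$ is a unit by (D). Applying (K) to $G$, with $c=0$, finishes the proof.
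\end{proof}

By (c) and the Lemma, each $D$ counted in Theorem 1 provides $h'(D)$ roots of $Q_0\cdots Q_{\ell-1}$ modulo $\fL$. All these roots are distinct by (D). So the sum is at most $2\ell^3|\cF|$, which proves Theorem 1.

\section{The theta series attached to the central value}

This section contains the proof of the Proposition.

Let $W(\chi)=1$ and $m=k-1$. Let $\mu$ be the unitary idele class character belonging to $\chi$, so that $L(\frac12,\mu)=L(k,\chi)$. Its restriction to the ideles of $\Q$ is the quadratic character $\epsilon_K$ of $K$, and its values on local units are $\pm1$. In particular $\mu_p^4=1$ at every non-split prime $p$. Let $T$ be the norm one torus of $K$, let $U_p$ be the maximal compact subgroup of $T(\Q_p)$, and put $U=T(\mathbb R)\prod_pU_p$.

A purely imaginary $\delta\in K^\times$ defines a $T$-invariant symplectic form $\langle x,y\rangle=\mathrm{Tr}(\delta x\bar y)$ on $K$. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e(x)$. A basis $e_1,e_2$ of $K$ with $\langle e_1,e_2\rangle=N$ gives a model of the Weil representation on the Schwartz space $\mathcal S(\A)$, in which $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ acts by $\psi(Nbx^2/2)$. The character $\mu$ determines a splitting of the metaplectic cover over $T(\A)$, and hence a representation $\omega=\otimes\omega_v$ of $T(\A)$. The functional $\Theta(\Phi)=\sum_{x\in\Q}\Phi(x)$ is invariant under $T(\Q)$. We use the following facts from \cite{Ku,HKS,Ya1}; see also the account in \cite{Bo}.

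\begin{enumerate}
\item[(W1)] Replacing $\mu(x)$ by $\mu(x)\lambda(x/\bar x)$, for a character $\lambda$ of $T$, multiplies $\omega$ by $\lambda$. At a non-split $p$, the operator $\omega_p(t)$ is an operator of the metaplectic double cover times an eighth root of unity and a value of $\mu_p$. If $p$ is odd, $K$ and $\mu$ are unramified at $p$, and $e_1,e_2$ span a self-dual $\mathcal O_p$-lattice, then $U_p$ fixes $1_{\Z_p}$.
\item[(W2)] Let $p=\p\bar\p$ split, and use a local basis with $e_1\in K_{\bar\p}$ and $e_2\in K_\p$. Then $(b^{-1},b)\in K_\p^\times\times K_{\bar\p}^\times$ sends $\phi(x)$ to $\mu_\p(b)^{-1}|b|^{1/2}\phi(bx)$.
\item[(W3)] At a non-split place $v$ there are two classes of $\delta$ modulo norms. Each character of $T(\Q_v)$ occurs for exactly one of them, with multiplicity one. As $W(\chi)=1$, there is a global $\delta$ for which the trivial character occurs at every non-split place. At infinity the fixed vector is the $m$th Hermite function.
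\item[(W4)] (Rallis' formula) Put $I(\Phi)=\int_{T(\Q)\backslash T(\A)}\Theta(\omega(t)\Phi)\,dt$. For pure tensors,
\[
I(\Phi)\overline{I(\Phi')}=c_0\,L(\tfrac12,\mu)\prod_vZ_v(\Phi_v,\Phi_v'),
\]
with $c_0$ independent of $\mu$. Here $Z_v=\int_{T(\Q_v)}(\omega_v(t)\Phi_v,\Phi'_v)\,dt$, multiplied at a finite place by $L_v(1,\epsilon_K)/L_v(\frac12,\mu)$. It equals $1$ for unramified data.
\end{enumerate}

Fix $\delta$ as in (W3). Passing from $(\mu,\delta)$ to $(\bar\mu,-\delta)$ does not change the $L$-function. So we may assume that $\langle z,1\rangle>0$ when $\Im z>0$.

\subsection*{Local vectors}
We take $e_1,e_2$ to be a basis of a fractional ideal $\fc$, with $N>0$. By changing $\fc$ we can alter $\mathrm{ord}_pN$ by any even integer, and by any integer if $p$ is not inert.

Let $p$ be odd. If $\mathrm{ord}_pN=0$, let $V_p$ be the line spanned by $1_{\Z_p}$. If $\mathrm{ord}_pN=1$, let $V_p$ be the space of functions on $p^{-1}\Z_p/\Z_p$. The double cover splits over $\SL(\Z_p)$, which acts on $V_p$ trivially in the first case and through $\SL(\mathbb F_p)$ in the second. We claim that \emph{one can arrange $\mathrm{ord}_pN=\mathrm{ord}_pd$, and that $V_p$ then contains a nonzero vector $\phi_p$ fixed by $U_p$.}

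If $p$ splits, (W2) shows that we may take $1_{\Z_p}$ for $p\nmid d$, and $x\mapsto(\frac{px}{p})$ for $p\mid d$. If $p\nmid d$ is inert, the claim follows from (W1) and (W3). In the two remaining cases let $U_p^1$ be the pro-$p$ part of $U_p$. By (W1) it acts on $V_p$ through scalars which are eighth roots of unity, so it acts trivially.

If $p\mid D$, both local classes of $\delta$ admit a self-dual lattice. The two lines $V_p$ afford characters of $U_p/U_p^1=\{\pm1\}$, and these are different by (W3). So one of them is trivial, and by (W3) it belongs to our $\delta$.

If $p\mid d$ is inert, then $U_p/U_p^1$ is cyclic of order $p+1$. Let $\lambda$ be its character of order $2$. The character $\mu_p(x)\lambda(x/\bar x)$ is unramified, so $\lambda$ occurs for the class of $\delta$ with $\mathrm{ord}_pN$ even. For the other class, the $p$-dimensional space $V_p$ is multiplicity free and omits $\lambda$. It therefore contains the trivial character. So our $\delta$ lies in this other class, and the claim is proved.

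We also arrange $\mathrm{ord}_2N\in\{0,1\}$. Then $N$ is the odd part of $|d|$ or twice that number.

\subsection*{The set $\cF$}
The action of $U_p$ depends only on the isomorphism type of $(K_p,\fc_p,\langle\ ,\ \rangle,\mu_p)$, where at a split prime only the restriction of $\mu_p$ to the units matters. For each type choose a nonzero $U_p$-fixed vector once and for all.

For odd $p\mid d$ there are two types, split and inert, because every unit of $\Z_p$ is the norm of a unit. The line of the chosen vector in $V_p$ is stable under a torus of order $p\mp1$ in $\SL(\mathbb F_p)$. So the two orbits of lines have at most $p(p+1)+p(p-1)=2p^2$ members in all.

At $p=2$ the types that occur belong to an absolute finite list. The Weil representation is smooth, so the line of each chosen vector has a finite orbit under $\SL(\Z_2)$. This gives $O(1)$ lines.

For each of the two values of $N$, form all tensor products of these lines over $p\mid2d$, with $1_{\Z_p}$ at the other primes, and pick one $\phi\ne0$ on each product. This is $\cF$. It depends only on $d$, has $O(2^{\nu(d)}d^2)$ members, and satisfies (a). Its members are even or odd because $-1\in U_p$. The lines are permuted by $\prod_p\SL(\Z_p)$, which preserves parity. So (b) is the theta transformation formula.

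\subsection*{CM points}
Choose a finite set $S$ of split primes not dividing $2d$, and a prime $\p$ above each $p\in S$, so that the $\p$ represent all of $\cC$. Call the basis of $\fc$ \emph{adapted} to $\p$ if it is $p$-adically so close to a basis as in (W2) that the formula there holds for the finitely many vectors and translates under consideration. As $\SL(\Z)$ maps onto every $\SL(\Z/n\Z)$, there is a basis adapted to all these $\p$.

Dividing $\fc$ by $e_2$ and multiplying $\delta$ by $e_2\bar e_2$, we may take the basis to be $\tau,1$. Then $\tau$ is a CM point, $T(\mathbb R)$ is its stabilizer, and
\[
\Z\tau+p^{-i}\Z=\p^{-i}\fc
\]
for $i\geq 0$ up to any bound fixed in advance. So $p^2\tau$ is a CM point of class $[\p^{-2}\fc]$. These points represent $h'$ classes.

By construction there is $(N,\phi)\in\cF$ such that $\Phi=\phi\otimes H_m(\,\cdot\,;\tau)$ is fixed by $U$. The element $-1\in T(\Q)\cap U$ acts by $\Phi(x)\mapsto\Phi(-x)$, so $(N,\phi)\in\cF_m$. The function $\Theta(\omega(t)\Phi)$ lives on $T(\Q)\backslash T(\A)/U$, which $t\mapsto[t\mathcal O]$ identifies with $\cC^2$.

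Let $t_\p=(p,p^{-1})\in K_\p^\times\times K_{\bar\p}^\times$. Its image in $\cC^2$ is $[\p]^2$, and it sends $1_{\Z_p}$ to $\mu_\p(p)p^{1/2}1_{p\Z_p}$. Since $H_m(px;z)=p^mH_m(x;p^2z)$, we get
\begin{equation}\label{val}
\Theta(\omega(t_\p)\Phi)=\mu_\p(p)\,p^{m+1/2}\,\theta_{(N,\phi^p),m}(p^2\tau).
\end{equation}
Here $\phi^p$ is obtained from $\phi$ by substituting $px$ for $x$ in the components at the primes dividing $2d$. This is the action of an integral diagonal matrix, so $(N,\phi^p)$ is proportional to a member of $\cF_m$.

Suppose now that $L(k,\chi)=0$. For every character $\varphi$ of $\cC$, the character $\chi_{can}\varphi$ is a Galois conjugate of $\chi_{can}$ \cite{Ro1}. Since $(2k-1,h)=1$, every $\chi\varphi$ is a conjugate of $\chi$. Shimura's theorem \cite{Sh} then gives $L(k,\chi\varphi)=0$ for all $\varphi$. By (W1) and (W4), all Fourier coefficients of $\Theta(\omega(t)\Phi)$ on $\cC^2$ vanish, so
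\begin{equation}\label{zero}
\Theta(\omega(t)\Phi)=0\qquad\text{for all }t\in T(\A).
\end{equation}
Together with \eqref{val} this proves (c). Note that \eqref{zero} holds for every pure tensor $\Phi$ fixed by $U$.

\section{Characters with root number $-1$}

We turn to Theorem 2. Let $Dd$ be odd, $k=1$, $W(\chi)=-1$ and $L'(1,\chi)=0$, and let $\ell\nmid6d$ split in $K$. By (D) and the degree bound in the Lemma, it is enough to show that $Q_{\ell-2}(j)\equiv0$ at $h'$ inequivalent CM points of $K$.

Let $\xi$ and $\mu_0$ be the unitary characters belonging to $\chi_{can}$ and $\chi$, and put $\mu_m=\mu_0\xi^{2m}$. The character $\xi^2$ is unramified. It is trivial on $(Dd)$, the product of the conductor and the different. So only the archimedean root number varies with $m$, and $W(\mu_m)=(-1)^{m+1}$ for $m\ge0$.

From now on $m=i!-1$ with $i\to\infty$, and limits are $\ell$-adic. These $\mu_m$ have root number $1$. They agree on local units and at all non-split primes. So the construction of \S2, which did not use the condition $(2k-1,h)=1$ before \eqref{zero}, gives the same $\delta,\tau,\phi$ for all of them. We take $\ell\notin S$, and we take $e_2$ to generate $\fc\otimes\Z_\ell$ over $\mathcal O\otimes\Z_\ell$. Then $\Z\tau+\Z$ is prime to $\ell$. Hence $\tau+\bar\tau\in\cR$, and $y=\Im\tau$ is a unit.

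\subsection*{The limit of the central values}
Let $\varphi$ be a character of $\cC$, and let $\mathcal L$ be Katz's $\ell$-adic $L$-function of conductor $d\sqrt{-D}$. Up to a unit, its complex period is $2\pi\eta(\tau)^2$. By the interpolation formula \cite{Ka,BDP}, for $m\ge1$ its value at the character of infinity type $(m+1,-m)$ belonging to $\mu_m\varphi$ is a unit times
\[
\Lambda_m(\varphi)=\frac{m!\,L(\frac12,\mu_m\varphi)}{\pi^{m+1}\eta(\tau)^{4m+2}} .
\]
These characters converge to the character of infinity type $(0,1)$ conjugate to $\chi\bar\varphi$.

We now use Rubin's formula in the form of Bertolini, Darmon and Prasanna \cite[Theorem 2]{BDP}. It concerns, for odd $D$, a self-dual character of infinity type $(1,0)$ and root number $-1$ whose conductor is prime to $\ell$ and exactly divisible by the different. It says that the value of $\mathcal L$ at the conjugate character is a nonzero multiple of the square of the logarithm of a $K$-rational point on the associated abelian variety, and that this point is non-torsion exactly when the central derivative is nonzero.

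This applies to $\chi\bar\varphi$. Moreover $L'(1,\chi\bar\varphi)=0$, because in weight two the vanishing of the central derivative for root number $-1$ is invariant under Galois conjugation \cite[V, Corollary 1.3]{GZ}. By the continuity of $\mathcal L$,
\begin{equation}\label{lim}
\Lambda_m(\varphi)\to0\qquad\text{for every }\varphi .
\end{equation}

\subsection*{The limit of the theta values}
Complex conjugation does not respect $\ell$-adic size, so we need a formula for $I(\Phi)^2$ in place of $|I(\Phi)|^2$. Fix a character $\lambda$ of $\cC^2$, put $\varphi(\fa)=\lambda([\fa]^2)$, and form $\omega$ and $I$ with $\mu_m\varphi$. Define
\[
J\Phi(x)=\psi\big(N(\tau+\bar\tau)x^2/2\big)\overline{\Phi(x)} .
\]
This operator is antiunitary, satisfies $\Theta(J\Phi)=\overline{\Theta(\Phi)}$, and is a product of local operators $J_v$. It normalizes the Weil representation, and induces conjugation by the matrix of $x\mapsto\bar x$ in the basis $\tau,1$. Hence
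\[
J\omega(t)J^{-1}=\sigma(t)\,\omega(t^{-1})
\]
for a character $\sigma$ of $T(\Q)\backslash T(\A)$.

For almost all $p$, the operator $J_p$ fixes $1_{\Z_p}$, and the matrix coefficient $a(t)=(\omega_p(t)1_{\Z_p},1_{\Z_p})$ never vanishes. The last relation then reads $\overline{a(t)}=\sigma_p(t)\overline{a(t)}$, so $\sigma_p=1$. By weak approximation $\sigma=1$, and therefore $I(J\Phi)=\overline{I(\Phi)}$.

Take $\Phi_m=\phi\otimes H_m(\,\cdot\,;\tau)$. The Hermite function is fixed by $J_\infty$, and its squared norm is $m!(4\pi Ny)^{-m}(2Ny)^{-1/2}$. So (W4), with $\Phi'=J\Phi_m$, gives
\[
\Big(\frac{I(\Phi_m)}{\eta(\tau)^{2m+1}}\Big)^2=c_1\,(4Ny)^{-m}\Lambda_m(\varphi)\prod_pZ_p(\phi_p,J_p\phi_p),
\]
with $c_1$ independent of $m$.

The factor $Z_p$ equals $1$ outside a fixed finite set of primes, which does not contain $\ell$. At a non-split $p$ it is independent of $m$. At a split $p\ne\ell$ it is, by (W2), a product of two normalized Tate integrals. It is thus a fixed Laurent polynomial in the unit $\xi(\p)^{2m}$. So $\prod_pZ_p$ is bounded, and \eqref{lim} shows that $I(\Phi_m)/\eta(\tau)^{2m+1}\to0$.

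This holds for every $\lambda$. We apply Fourier inversion on $\cC^2$ and use \eqref{val}. For $p\in S$ the numbers $\mu_m(\p)$, $p$ and $\eta(p^2\tau)/\eta(\tau)$ are units, so
\[
\theta_{(N,\phi^p),m}(p^2\tau)/\eta(p^2\tau)^{2m+1}\to0 .
\]
Each $\theta_{f,m}/\eta^{2m+1}$ with $f\in\cF_m$ has level prime to $\ell$, so by (K) its value at $p^2\tau$ lies in $\cR$. Hence $\Pi_m(p^2\tau)/\eta(p^2\tau)^{2w_m}\in\fL$ for all $p\in S$ once $i$ is large. Then $m'=\ell-2$, and the Lemma completes the proof.

\section{The split part of the twist}

For Theorem 3 we take $\ell=2$, which splits in $K$. Suppose that $W(\chi)=1$ and $L(k,\chi)=0$. We shall construct $\mathcal B$ and show that $B^{2^s}\in\mathcal B$.

\subsection*{Choice of vectors}
As $2,p_1,\dots,p_u$ split, we may choose $\fc$ in \S2 with $N=2r$. We take the basis $\tau,1$ adapted to $\mathfrak l,\p_1,\dots,\p_u$ and to the primes chosen above $S$.

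At the primes dividing $r$ we keep the vectors of \S2. Writing $x=n/r$, their product is a function $\phi_0(n)$ on $\Z/r\Z$. After scaling, $\phi_0$ lies in an orbit $\mathcal P$ of the Weil representation of $\SL(\Z/r\Z)$ which depends only on $D$ and $r$. We have $|\mathcal P|\le r^3$. The matrices of this representation have entries in $\cR$. So we may assume that every member of $\mathcal P$ has values in $\cR$, not all in $\fL$.

By (W2) there is a real Dirichlet character $\epsilon$ modulo $8p_1\cdots p_u$ such that
\[
\Phi=\epsilon(n)\phi_0(n)\otimes H_m(\,\cdot\,;\tau)
\]
is fixed by $U$. Define $\Phi'$ in the same way, with $\epsilon$ replaced by the character modulo $4$ of the same parity. By (W2), $U$ acts on $\Phi'$ by signs.

For $\phi\in\mathcal P$ put
\[
g_\phi(z)=\sum_{n>0}\Big(\frac{-4}{n}\Big)\phi(n)n^\kappa q^{n^2/8r},\qquad G_\phi=g_\phi^{24}/E_4^{6\kappa+3},
\]
where $\kappa=1$ if $\phi_0$ is even and $\kappa=0$ if it is odd. Then $g_\phi$ is a theta series of weight $\kappa+\frac12$. Its $2$-adic component is that of $\eta^3$, which spans a line stable under $\SL(\Z_2)$. So the metaplectic cover of $\SL(\Z)$ acts on the $g_\phi$ through the finite Weil representation times a character, necessarily of order dividing $24$. Hence $\SL(\Z)$ permutes the $G_\phi$, and $\Gamma(r)$ fixes them.

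\subsection*{A congruence}
Let $\vartheta=\sum_{n\in\Z}q^{n^2}$. It has no zeros in the upper half-plane, and $\vartheta\equiv1$. Dividing each theta series below by the power of $\vartheta$ of the same weight gives a form of weight $0$. This form is invariant under a principal congruence subgroup and under $z\mapsto z+r$, and so under some $\Gamma(M)\cap\Gamma_1(2^c)$ with $M$ odd. As $\tau$ is adapted to $\mathfrak l$, (K) applies to these forms and to their differences.

Let $\fa$, of norm $a$, be a product of distinct primes taken from the $\p_i$ and the primes chosen above $S$. Put $\phi_0^a(n)=\phi_0(an)$, which lies in $\mathcal P$ up to sign, and define
\[
g(\fa)=g_{\phi_0^a}(8a^2\tau)/\vartheta(\tau)^{2\kappa+1}\pmod{\fL}.
\]
The function of $\tau$ on the right has $q$-expansion congruent to
\[
\sum_{n>0,\ n\text{ odd},\ a\mid n}\phi_0(n)q^{n^2/r}.
\]
Put $t_\fa=\prod_{\p\mid\fa}t_\p$ and $\rho(\fa)=a^{1/2}\prod_{\p\mid\fa}\mu_\p(p)$ modulo $\fL$. Signs and odd integers are $\equiv1$. So comparing $q$-expansions and applying (K) gives
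\begin{equation}\label{c1}
\frac{\Theta(\omega(t_\fa)\Phi')}{2\vartheta(\tau)^{2m+1}}\equiv\rho(\fa)g(\fa).
\end{equation}
Detecting the condition $(n,p_1\cdots p_u)=1$ by inclusion and exclusion gives in the same way, for $p\in S$,
\begin{equation}\label{c2}
\frac{\Theta(\omega(t_\p)\Phi)}{2\vartheta(\tau)^{2m+1}}\equiv\rho(\p)\sum_{\mathfrak e\mid\p_1\cdots\p_u}g(\p\mathfrak e).
\end{equation}

Now $\rho(\fa)\equiv\chi_{can}(\fa)^{\pm(2m+1)}$, with a fixed sign. This is trivial on principal ideals because $\mathcal O/\mathfrak l=\mathbb F_2$. So $\rho$ is a character of $\cC$ with values in $\overline{\mathbb F}_2^{\times}$, and it depends only on $[\fa]^2$. Modulo $\fL$, the left side of \eqref{c1} also depends only on $[\fa]^2$. We may therefore regard $g$ as a function on $\cC^2$.

Let $\mathbb F_2[\cC^2]$ act on such functions by translation. By \eqref{zero} and \eqref{c2},
\[
(1+[\p_1]^2)\cdots(1+[\p_u]^2)\,g=0 .
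\]
Each factor divides $1+B$, so the product divides $(1+B)^{2^s}=1+B^{2^s}$. Thus \emph{$g$ is invariant under translation by $B^{2^s}$.}

\subsection*{The set $\mathcal B$}
The point $8a^2\tau$ is a CM point of class $[\mathfrak l^{-3}\fa^{-2}\fc]$. Since $E_4(8a^2z)/\vartheta(z)^8\equiv1$, (K) gives
\begin{equation}\label{c3}
g(\fa)^{24}\equiv G_{\phi_0^a}(8a^2\tau).
\end{equation}
If $r=1$ we may take $g_\phi=\eta^3$, and likewise $g(\fa)^8\equiv1/j(8a^2\tau)$. Then $g$ is injective by (D), so $B^{2^s}=1$, as required.

In general, call two ideal classes \emph{related} if their CM points $\tau_1,\tau_2$ satisfy $G_{\phi_1}(\tau_1)\equiv G_{\phi_2}(\tau_2)$ for some $\phi_1,\phi_2\in\mathcal P$. These values lie in $\cR$ by (K), because $j$ is a unit at points with ordinary reduction in characteristic $2$. For $b\in\cR$, the product
\[
\prod_{\phi\in\mathcal P}\frac{g_\phi^{24}-bE_4^{6\kappa+3}}{\Delta^{2\kappa+1}}=\prod_{\phi\in\mathcal P}(G_\phi-b)\,j^{2\kappa+1}
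\]
is a polynomial in $j$ over $\cR$ of degree at most $3r^3$. It is nonzero modulo $\fL$, since $E_4\equiv1$ and no $g_\phi$ is congruent to a constant. By (D), each class is therefore related to at most $3r^6$ classes.

Let $\mathcal B$ be the set of $B_0\in\cC$ such that $C$ is related to $CB_0$ for at least $h'$ classes $C$. It depends only on $D$ and $r$. Counting related pairs gives $|\mathcal B|\le3r^6h/h'$. By \eqref{c3} and the invariance of $g$, we have $B^{2^s}\in\mathcal B$. This proves Theorem 3.

\section{The ranges of $d$}

It remains to deduce Corollaries 1--3.

\begin{proof}[Proof of Corollary 1]
By (Z) we have $h'\gg D^{1/2-\varepsilon}$ effectively, and the explicit formula gives
\begin{equation}\label{pnt}
\sum_{p\le x}\Big(\frac{-D}{p}\Big)\log p\ll x^{7/8}\log^2(Dx).
\end{equation}
So there is a split prime $\ell\nmid6d$ with $\ell\ll\log^{17}(D|d|)$. If $D\in E(d)$, Theorems 1 and 2 give $D^{1/2-\varepsilon}\ll2^{\nu(d)}d^2\log^{51}(D|d|)$. This proves the first assertion.

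In particular $D\ll|d|^5$, so that $\ell\ll\log^{17}(2|d|)$ for all $D\in E(d)$. Summing the two theorems over these $\ell$, we find
\[
|E(d)|^{3/2-\varepsilon}\ll\sum_{D\in E(d)}D^{1/2-\varepsilon}\ll|d|^{2+\varepsilon}.
\]
The second assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Let $X$ be large and $z=X^{\varepsilon/10}$. Summing over all positive integers $D$ and expanding the square,
\[
\sum_{D\le X}\Big(\sum_{2<p\le z}\Big(\frac{-D}{p}\Big)\Big)^2\ll X\pi(z)+z^4 .
\]
Discard the $D\le X/z$, and the $D$ for which the inner sum is less than $-\pi(z)/2$. This removes $O(X^{1-\varepsilon/11})$ values.

Each remaining $D$ has $\gg\pi(z)$ split primes up to $z$. For any $|d|\le X$, one of these does not divide $6d$. Also $h'\gg X^{1/2}/z$ by Siegel's theorem. Summing Theorems 1 and 2 over $\ell\le z$, we see that $E(d)$ contains $O(z^6d^2X^{-1/2})$ of the remaining $D$. This gives (b), and summation over $|d|\le X^{1/2-\varepsilon}$ gives (a).
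\end{proof}

\begin{proof}[Proof of Corollary 3]
For (a) use Theorem 3 with $r=1$. If $D$ is prime, then $h$ is odd, and a split prime $\p$ of norm less than $D/4$ is not principal; take $B=[\p]^2$. If $h$ is an odd prime, take any $B\ne1$.

For (b) put $X=D^A$ and $\beta=\prod_{p\mid D}(1-1/p)$. There are $O(\beta X)$ discriminants to consider. Take $d=\pm rp$, where $p$ is a split prime between $XD^{-1/20}$ and $XD^{-1/40}$, and $r\le X/p$ is squarefree, prime to $2D$, and in the class modulo $4$ that gives $d$ the desired sign. Each $p$ admits $\gg\beta X/p$ values of $r$, and $\sum1/p\gg1/A$ by \eqref{pnt}. This produces $\gg\beta X/A$ distinct $d$.

By Theorem 3 with $u=1$ and $s=0$, we have $D\notin E^+(d)$ unless $[\p]^2\in\mathcal B$. For a given $r$, this confines $\p$ to $O(4^{\nu(D)}D^{3/10})$ classes. A class contains $O(x/\sqrt D)$ integral ideals of norm at most $x$ when $x\ge D$. So the number of $d$ lost is
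\[
\ll4^{\nu(D)}D^{-1/5}\sum_{r\le D^{1/20}}X/r\ll XD^{-1/6},
\]
which is negligible for large $D$.
\end{proof}

\end{document}
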